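\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\trace}{trace}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Fin}{\mathcal{F}_\infty}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Et}{\widetilde{E}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
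\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Duality and the vanishing of Selmer groups]{Duality and the vanishing of Selmer groups in noncommutative towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23, 11G05}
\keywords{Selmer groups, false Tate curve extensions, Euler characteristics, arithmetic duality}

\begin{document}

\begin{abstract}
Let $E$ be a rational elliptic curve with good ordinary reduction at an odd prime $p$. Kundu, Lei and Ray used noncommutative Iwasawa theory to bound from below the density of primes $m$ for which the $p$-primary Selmer group of $E$ over $\Q(\mu_{p^\infty},m^{1/p^\infty})$ vanishes. We derive their theorem directly from the duality theorems of Tate and Cassels. The argument does not use the $\fM_H(G)$ hypothesis, and it shows that the bound is the exact density whenever it is positive.
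\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field. B.~Mazur \cite{Maz72} showed how to control the Mordell--Weil rank of $E$ along a $\Z_p$-extension by means of the $p$-primary Selmer group at the top of the tower. His theory has since been extended to noncommutative $p$-adic Lie extensions, see for instance \cite{HV03,CFKSV}. The basic examples are the \emph{false Tate curve extensions}
\[
\Fin^{(m)}:=\Q\big(\mu_{p^\infty},\,m^{1/p^\infty}\big)
\]
of $F=\Q(\mu_p)$.

D.~Kundu, A.~Lei and A.~Ray \cite{KLR} asked how often the Selmer group over such a tower is trivial. Their main vanishing theorem in the noncommutative setting, \cite[Theorem~8.11]{KLR}, is the subject of this article. Let $E_{/\Q}$ have conductor $N_E$ and good ordinary reduction at $p$. Assume that $E(F)$ and $\Sha(E/F)[p^\infty]$ are finite, that the truncated cyclotomic Euler characteristic $\chi_t(\Gamma_F,E,p)$ equals $1$, and that the $\fM_H(G)$-conjecture holds over each $\Fin^{(m)}$. The theorem says that the primes $m\nmid N_Ep$ with
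\[
\Sel_{p^\infty}(E/\Fin^{(m)})=0
\]
have density at least $\#H_{E,p}/\#G_{E,p}$. Here $G_{E,p}=\Gal(\Q(E[p])/\Q)$, and $H_{E,p}$ is the subset described in Definition~\ref{def:H}.

The literature offers three routes to the vanishing statement behind this result.
\begin{enumerate}[(a)]
\item The proof in \cite{KLR} combines the noncommutative Euler characteristic formula of S.~Zerbes \cite{Zer09}, a criterion of M.~F.~Lim \cite{Lim15} for pseudonullity in terms of Akashi series, and the theorem of Y.~Hachimori and O.~Venjakob \cite{HV03} that excludes pseudonull submodules. A vanishing criterion of this kind already appears in \cite[Proposition~4.12]{HV03}.
\item T.~Dokchitser and V.~Dokchitser \cite[\S3]{DD07} work with the cyclotomic $\Z_p$-extensions of the finite layers. This requires Mazur's control theorem, the analogue of Kida's formula due to Hachimori and K.~Matsuno \cite{HM99}, and Matsuno's theorem on finite submodules \cite{Mat03}. See also the appendix to \cite{DD07} by J.~Coates and R.~Sujatha.
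\item J.~Brau \cite{Bra14}, and Ray with P.~Shingavekar \cite[\S3]{RS24}, descend through extensions of degree $p$. This is the approach closest to ours. At $p$ it rests on the theory of norm maps for ordinary formal groups \cite{Maz72,LR78,MR07}. It starts from a trivial Selmer group over $F$ and explicit local conditions. To extract these from the hypothesis $\chi_t=1$, one also needs the cyclotomic Euler characteristic formula of B.~Perrin-Riou and P.~Schneider (see \cite[Theorem~4.1]{Gre99}).
\end{enumerate}

We give a proof that uses none of these results. Besides the Chebotarev density theorem and basic facts on elliptic curves and Galois cohomology, it needs only the local duality theorem of J.~Tate and the global duality theorem of J.~W.~S.~Cassels. We keep the standard descent sequence used in (c), and replace the remaining ingredients by two orthogonality arguments.
\begin{enumerate}
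\item At a prime above $p$, the kernel of reduction in $E[p^n]$ is cyclic, and hence isotropic for the Weil pairing. This bounds the local obstruction to descent, with no analysis of ramification (Lemma~\ref{lem:key}). The one bound takes the place of both the control theorem and the norm computations.
\item Restriction through a layer of degree $p$ multiplies the Cassels--Tate pairing by $p$. Hence a finite cyclotomic Selmer group is zero when $E(F)[p]=0$ (Proposition~\ref{prop:cyc}), and no formula for the Euler characteristic is needed.
\end{enumerate}
Both arguments have antecedents. The isotropy of the ordinary local condition is familiar from the work of R.~Greenberg \cite{Gre89}, and the idea of excluding finite submodules by the Cassels--Tate pairing is due to Hachimori and Matsuno \cite{HM00}. Our contribution is to show that very short forms of these arguments suffice for the whole theorem.

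The outcome is Theorem~\ref{thm:main}, which is \cite[Theorem~8.11]{KLR} with the $\fM_H(G)$ hypothesis omitted and a converse added. The method also applies to the $\Z_p^2$-extensions of \cite[Theorem~8.2]{KLR}, see Corollary~\ref{cor:Zp2}. We do not treat the results of \cite{KLR} in which $E$ or $p$ varies, nor those on Euler characteristics for groups that are not pro-$p$.

In \S\ref{S:prelim} we state the two duality theorems and set up the descent. The local obstructions are studied in \S\ref{S:local}, and the hypothesis on the Euler characteristic in \S\ref{S:EC}. The main results are proved in \S\ref{S:results}. Appendix~\ref{appendix} evaluates the density when $G_{E,p}=\GL_2(\F_p)$.

\section{Preliminaries}\label{S:prelim}

\subsection{}
Let $p$ be an odd prime, $F$ a number field, and $E_{/F}$ an elliptic curve with good \emph{ordinary} reduction at all primes above $p$. We write $F_{\cyc}=\bigcup_n F_n$ for the cyclotomic $\Z_p$-extension, where $[F_n:F]=p^n$, and put $\Gamma_F=\Gal(F_{\cyc}/F)$. Let $S$ be a finite set of primes of $F$ containing those above $p$ and those of bad reduction. Let $F_S$ be the maximal extension of $F$ unramified outside $S$ and the archimedean primes. The latter impose no local conditions, since $p$ is odd.

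For a field $F\subseteq L\subseteq F_S$, set
\[
\Sel(L)=\Sel_{p^\infty}(E/L):=\ker\Big(H^1(F_S/L,E[p^\infty])\longrightarrow\prod_{v\in S}\prod_{w\mid v}H^1(L_w,E)\Big),
\]
where $L_w$ is the union of the completions at $w$ of the number fields in $L$. This group is unchanged when $S$ is enlarged, and it is the direct limit of the Selmer groups over the finite subextensions of $L/F$. If $L$ is a number field, then $\Sel(L)$ is an extension of $\Sha(E/L)[p^\infty]$ by $E(L)\otimes\Q_p/\Z_p$. It is thus finite exactly when $E(L)$ and $\Sha(E/L)[p^\infty]$ are finite, and then it equals $\Sha(E/L)[p^\infty]$.

We often use the following fact about a pro-$p$ group $G$ and a discrete $p$-primary $G$-module $M$:
\begin{equation}\label{eq:fixed}
M^G=0\quad\Longrightarrow\quad M=0.
\end{equation}

\subsection{}
These are the two duality theorems that we need.

\begin{theorem}[Tate]\label{thm:Tate}
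Let $K$ be a finite extension of $\Q_\ell$ over which $E$ is defined. There is a pairing
\[
\langle\ ,\ \rangle_K\colon E(K)\times H^1(K,E)\longrightarrow\Q/\Z
\]
which makes the compact group $E(K)$ and the discrete group $H^1(K,E)$ Pontryagin duals, and which has the following properties.
\begin{enumerate}
\item If $\xi$ is the image of $c\in H^1(K,E[q])$, then $\langle P,\xi\rangle_K=\inv_K(\delta P\cup c)$. Here $\delta\colon E(K)\to H^1(K,E[q])$ is the Kummer map, and the cup product is formed with the Weil pairing.
\item If $K'/K$ is finite and $P\in E(K')$, then $\langle P,\res\xi\rangle_{K'}=\langle N_{K'/K}P,\xi\rangle_K$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[Corollary~I.3.4 and Remark~I.3.5]{Mil06}. Property (2) follows from (1) by the projection formula.
\end{proof}

\begin{theorem}[Cassels]\label{thm:Cassels}
The following assertions hold.
\begin{enumerate}
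\item For each finite extension $L/F$, there is a pairing $(\ ,\ )_L$ on $\Sha(E/L)[p^\infty]$ with values in $\Q_p/\Z_p$, which is nondegenerate if this group is finite. For a finite extension $L'/L$ one has $(\res x,\res y)_{L'}=[L':L]\,(x,y)_L$.
\item If $\Sel(F)$ is finite and $E(F)[p]=0$, then the map
\[
H^1(F_S/F,E[p^\infty])\longrightarrow\bigoplus_{v\in S}H^1(F_v,E)[p^\infty]
\]
is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite{Cas62,Cas64} or \cite[\S I.6]{Mil06}, and for (2) also \cite[Chapter~1]{CS10}. The formula in (1) comes from the definition of the pairing as a sum of local invariants: all the cochains chosen over $L$ can be restricted to $L'$, and $\sum_{w\mid v}\inv_w\circ\res=[L':L]\inv_v$.
\end{proof}

\subsection{}
Let $L/F$ be a pro-$p$ Galois extension inside $F_S$, with group $G$. For $v\in S$, choose a prime $w\mid v$ of $L$ and put
\[
D_v(L):=\ker\big(H^1(F_v,E)[p^\infty]\longrightarrow H^1(L_w,E)\big).
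\]
This does not depend on $w$. The next lemma is the usual descent sequence, as in \cite[\S\S3--4]{Gre99} and \cite{Bra14,RS24}.

\begin{lemma}\label{lem:descent}
Assume that $E(F)[p]=0$. Then $\Sel(L')\to\Sel(L)$ is injective for every intermediate field $L'$. If moreover $\Sel(F)$ is finite, there is an exact sequence
\[
0\longrightarrow\Sel(F)\longrightarrow\Sel(L)^G\longrightarrow\bigoplus_{v\in S}D_v(L)\longrightarrow0,
\]
and $\Sel(L)=0$ if and only if $\Sel(F)=0$ and $D_v(L)=0$ for all $v\in S$.
\end{lemma}

\begin{proof}
By \eqref{eq:fixed} we have $E(L)[p^\infty]=0$. Inflation-restriction then gives the injectivity, and identifies $H^1(F_S/F,E[p^\infty])$ with $H^1(F_S/L,E[p^\infty])^G$. Under this identification, $\Sel(L)^G$ is the preimage of $\bigoplus_v D_v(L)$ under the surjection of Theorem~\ref{thm:Cassels}(2), whose kernel is $\Sel(F)$. The last assertion follows from \eqref{eq:fixed}.
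\end{proof}

\section{Local calculations}\label{S:local}

In this section $L/F$ is a pro-$p$ Galois extension with $F_{\cyc}\subseteq L\subseteq F_S$. The residue fields of $F_v$ and $L_w$ are denoted by $\kappa_v$ and $\kappa_w$.

\subsection{}
Let $v\mid p$, and let $\Et$ be the reduction of $E$ at $v$. The finiteness and vanishing assertions below go back to Mazur's study of norm maps \cite[\S4]{Maz72}. Greenberg \cite[\S\S2--3]{Gre99} obtains such results by determining the image of the Kummer map. The following argument needs neither computation.

\begin{lemma}\label{lem:key}
Suppose that $\Et(\kappa_w)[p^\infty]$ has finite order $e$. Then $e^3D_v(L)=0$. In particular,
\begin{enumerate}
\item $D_v(F_{\cyc})$ is finite;
\item $D_v(L)=0$ if $p\nmid\#\Et(\kappa_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in D_v(L)$, and lift it to $c\in H^1(F_v,E[q])$ for some power $q$ of $p$. Since $\Et$ is ordinary, reduction gives an exact sequence of Galois modules
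\[
0\longrightarrow C\longrightarrow E[q]\xrightarrow{\ \pi\ }\Et[q]\longrightarrow0
\]
with $C$ cyclic. The Weil pairing is alternating, so it is trivial on $C\times C$. Therefore any two elements of
\[
W:=\ker\big(\pi\colon H^1(F_v,E[q])\to H^1(F_v,\Et[q])\big)
\]
have cup product zero, as both come from $H^1(F_v,C)$.

Let $K$ be either $F_v$ or $L_w$, with residue field $\kappa$. The group $e\Et(\kappa)$ is torsion and has no element of order $p$, so it is $q$-divisible. Kummer maps commute with reduction, and hence
\begin{equation}\label{eq:kummer}
e\,\pi(\delta P)=0\ \text{ in }H^1(K,\Et[q])\qquad\text{for all }P\in E(K).
\end{equation}
Taking $K=F_v$, we get $e\,\delta P\in W$ for all $P\in E(F_v)$.

Since $\xi$ dies over $L_w$, the restriction of $c$ to $L_w$ lies in $\delta E(L_w)$. By \eqref{eq:kummer} for $K=L_w$, the class $e\,\pi(c)$ dies over $L_w$. It thus lies in $H^1(L_w/F_v,\Et(\kappa_w)[q])$, a group killed by $e$. So $e^2c\in W$, and
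\[
\langle P,e^3\xi\rangle_{F_v}=\inv_{F_v}\big(e\,\delta P\cup e^2c\big)=0\qquad\text{for all }P\in E(F_v).
\]
Theorem~\ref{thm:Tate} now gives $e^3\xi=0$.

The residue fields of $F_{\cyc}$ above $p$ are finite, and $H^1(F_v,E)[e^3]$ is dual to the finite group $E(F_v)/e^3E(F_v)$. This proves (1). In case (2), we have $e=1$ by \eqref{eq:fixed}.
\end{proof}

\begin{lemma}\label{lem:anomalous}
If $D_v(F_{\cyc})=0$, then $p\nmid\#\Et(\kappa_v)$.
\end{lemma}

\begin{proof}
Let $K'/F_v$ be a ramified finite layer of $F_{\cyc,w}/F_v$. Its inertia group has order divisible by $p$ and acts trivially on the residue field. Hence every norm from $E(K')$ reduces into $p\Et(\kappa_v)$. Suppose that $p\mid\#\Et(\kappa_v)$. Then a composite of surjections $E(F_v)\to\Et(\kappa_v)\to\Z/p\Z$ is a character of order $p$ that kills these norms. By Theorem~\ref{thm:Tate}, it corresponds to a class of order $p$ in $H^1(F_v,E)$ which dies over $K'$. Thus $D_v(F_{\cyc})\neq0$.
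\end{proof}

\subsection{}
At the other primes we need only the following standard facts.

\begin{lemma}\label{lem:away}
Let $v\in S$ with $v\nmid p$.
\begin{enumerate}
\item $H^1(F_v,E)[p^\infty]$ is finite, and it is zero if and only if $E(F_v)[p]=0$.
\item If $v$ is unramified in $L$, then $D_v(L)=D_v(F_{\cyc})$.
\item If $v$ has infinite inertia group in $L/F$, then $D_v(L)=H^1(F_v,E)[p^\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $E(F_v)$ has an open pro-$\ell$ subgroup with $\ell\ne p$. Its pro-$p$ part is therefore the finite group $E(F_v)[p^\infty]$, and (1) follows from Theorem~\ref{thm:Tate}.

The field $F_{\cyc,w}$ is the maximal unramified pro-$p$ extension of $F_v$. In case (2) it thus equals $L_w$. In case (3), recall that the inertia group of $F_v$ is an extension of $\Z_p$ by a group of order prime to $p$. The inertia group of $L_w/F_v$ must then be all of this $\Z_p$. So the absolute Galois group of $L_w$ has order prime to $p$, and $H^1(L_w,E)[p^\infty]=0$.
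\end{proof}

\section{The cyclotomic Euler characteristic}\label{S:EC}

Put $M=\Sel(F_{\cyc})$ and $\Gamma=\Gamma_F$, and let $\Phi\colon M^\Gamma\to M_\Gamma$ be induced by the identity of $M$. When $\Phi$ has finite kernel and cokernel, the \emph{truncated Euler characteristic} is defined by
\[
\chi_t(\Gamma_F,E,p):=\frac{\#\ker\Phi}{\#\coker\Phi}.
\]
The next statement is usually deduced from the explicit formula for this number, see \cite[\S4]{Gre99}. We prove it directly. The last step is a special case of the method of \cite{HM00}.

\begin{proposition}\label{prop:cyc}
Assume that
\begin{enumerate}[(i)]
\item $\Sel(F)$ is finite,
\item $E(F)[p]=0$,
\item $\chi_t(\Gamma_F,E,p)$ is defined and equals $1$.
\end{enumerate}
Then $\Sel(F_{\cyc})=0$.
\end{proposition}

\begin{proof}
The group $M^\Gamma$ is finite by Lemmas~\ref{lem:descent}, \ref{lem:key}(1) and \ref{lem:away}(1). So (iii) says that $M_\Gamma$ is finite of the same order.

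We first show that $M$ is finite. Let $T=\gamma-1$, where $\gamma$ is a topological generator of $\Gamma$. By Nakayama's lemma, the Pontryagin dual of $M$ is finitely generated over the noetherian ring $\Z_p[[T]]$. The chain $M\supseteq TM\supseteq T^2M\supseteq\cdots$ therefore stops at a submodule $M'=TM'$. The module $M/M'$ is finite, since each $T^iM/T^{i+1}M$ is a quotient of $M_\Gamma$. The kernel and cokernel of $T$ on $M/M'$ then have equal order, and the snake lemma gives
\[
\#(M')^\Gamma=\#M^\Gamma/\#M_\Gamma=1.
\]
By \eqref{eq:fixed} we get $M'=0$, so $M$ is finite.

By Lemma~\ref{lem:descent}, $M$ is the increasing union of the groups $\Sel(F_n)$. Choose $n$ such that $\Sel(F_n)=\Sel(F_{n+1})=M$. For $x\in M[p]$ and $y\in M$, Theorem~\ref{thm:Cassels}(1) gives
\[
(x,y)_{F_{n+1}}=p\,(x,y)_{F_n}=(px,y)_{F_n}=0.
\]
The pairing on the left is nondegenerate, so $x=0$. Hence $M=0$.
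\end{proof}

\section{Vanishing results as $\Fin$ varies}\label{S:results}

\subsection{}
We first consider a single extension.

\begin{theorem}\label{thm:criterion}
Assume conditions (i)--(iii) of Proposition~\ref{prop:cyc}. Let $\Fin/F$ be a pro-$p$ Galois extension that contains $F_{\cyc}$ and is ramified at finitely many primes. Let $\fM$ be the set of ramified primes not dividing $p$. If $E(F_v)[p]=0$ for all $v\in\fM$, then
\[
\Sel_{p^\infty}(E/\Fin)=0.
\]
The converse holds if every $v\in\fM$ has infinite inertia group in $\Fin/F$.
\end{theorem}

\begin{proof}
Enlarge $S$ so that it contains $\fM$. Proposition~\ref{prop:cyc} and Lemma~\ref{lem:descent} show that $\Sel(F)=0$ and that $D_v(F_{\cyc})=0$ for all $v\in S$. If $v\mid p$, then $D_v(\Fin)=0$ by Lemmas~\ref{lem:anomalous} and \ref{lem:key}(2). If $v\nmid p$ and $v\notin\fM$, then $D_v(\Fin)=0$ by Lemma~\ref{lem:away}(2). By Lemma~\ref{lem:descent} again, $\Sel(\Fin)$ vanishes if and only if $D_v(\Fin)=0$ for all $v\in\fM$. Parts (1) and (3) of Lemma~\ref{lem:away} complete the proof.
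\end{proof}

\subsection{}
Now let $E$ be defined over $\Q$, with conductor $N_E$, and take $F=\Q(\mu_p)$. We regard $G_{E,p}=\Gal(\Q(E[p])/\Q)$ as a subgroup of $\GL_2(\F_p)$. For a prime $m\nmid N_Ep$, let $\sigma_m\in G_{E,p}$ be a Frobenius element at $m$.

\begin{definition}[{\cite[Definition~8.8]{KLR}}]\label{def:H}
For $g\in G_{E,p}$, let $f(g)$ be the order of $\det g$ in $\F_p^\times$. Set
\[
H_{E,p}:=\big\{g\in G_{E,p}:\trace\big(g^{f(g)}\big)\neq2\big\}.
\]
\end{definition}

The matrix $g^{f(g)}$ has determinant $1$. Hence $g\in H_{E,p}$ if and only if $1$ is not an eigenvalue of $g^{f(g)}$.

\begin{theorem}\label{thm:main}
Let $E_{/\Q}$ have good ordinary reduction at an odd prime $p$, and let $F=\Q(\mu_p)$. Assume that
\begin{enumerate}[(i)]
\item $\rank_\Z E(F)=0$,
\item $\Sha(E/F)[p^\infty]$ is finite,
\item $\chi_t(\Gamma_F,E,p)$ is defined and equals $1$.
\end{enumerate}
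Then the following assertions hold.
\begin{enumerate}
\item We have $\Sel_{p^\infty}(E/\Fin^{(m)})=0$ for every prime $m\nmid N_Ep$ with $\sigma_m\in H_{E,p}$. These primes have density $\#H_{E,p}/\#G_{E,p}$.
\item If $H_{E,p}$ is nonempty, then $\Sel_{p^\infty}(E/\Fin^{(m)})\neq0$ for every other prime $m\nmid N_Ep$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m\nmid N_Ep$ be prime. The extension $\Fin^{(m)}/F$ is Galois and pro-$p$, and it contains $F_{\cyc}=\Q(\mu_{p^\infty})$. Its ramified primes away from $p$ are the primes $v\mid m$, and each has infinite inertia group.

Since $\det\sigma_m\equiv m\pmod p$, any $v\mid m$ has residue degree $f=f(\sigma_m)$. As $E[p]$ is unramified at $m$, the group $E(F_v)[p]$ is isomorphic to the fixed space of $\sigma_m^f$. Therefore
\[
\sigma_m\in H_{E,p}\iff E(F_v)[p]=0\ \text{ for all }v\mid m.
\]
By the Chebotarev density theorem, this holds for a set of primes $m$ of density $\#H_{E,p}/\#G_{E,p}$.

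If $H_{E,p}$ is empty, nothing remains to be proved. Otherwise some such $m$ exists, and so $E(F)[p]\subseteq E(F_v)[p]=0$. Moreover $\Sel(F)$ is finite by (i) and (ii). Both assertions now follow from Theorem~\ref{thm:criterion}.
\end{proof}

Part (1) gives \cite[Theorem~8.11]{KLR}. We also recover its application to Mordell--Weil ranks, \cite[Corollary~8.13]{KLR}.

\begin{corollary}
Keep the hypotheses of Theorem~\ref{thm:main}, and suppose that $G_{E,p}=\GL_2(\F_p)$. For a set of primes $m$ of density at least $\frac58-\frac1{4(p+1)}$, every number field $L$ with $F\subseteq L\subseteq\Fin^{(m)}$ satisfies $\rank_\Z E(L)=0$ and $\Sha(E/L)[p^\infty]=0$.
\end{corollary}

\begin{proof}
If $\sigma_m\in H_{E,p}$, then $E(F)[p]=0$, and $\Sel(L)$ injects into $\Sel(\Fin^{(m)})=0$ by Lemma~\ref{lem:descent}. The density is estimated in Proposition~\ref{prop:count}.
\end{proof}

\subsection{}
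The same lemmas treat the $\Z_p^2$-extensions of imaginary quadratic fields. We write $a_p=p+1-\#\Et(\F_p)$, and $c_v(E/F)$ for the Tamagawa number at $v$.

\begin{corollary}\label{cor:Zp2}
Let $E_{/\Q}$ have good ordinary reduction at $p\geq5$ and satisfy conditions (i)--(iii) of Proposition~\ref{prop:cyc} over $\Q$. Let $F$ be an imaginary quadratic field with $\rank_\Z E(F)=0$, and let $\Fin$ be its $\Z_p^2$-extension. If $p$ is inert in $F$, assume that $a_p\not\equiv-1\pmod p$. Then $E(F)[p]=0$, and the following are equivalent.
\begin{enumerate}
\item $\Sel_{p^\infty}(E/\Fin)=0$.
\item $\Sha(E/F)[p^\infty]=0$, and $p\nmid c_v(E/F)$ for all $v$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:cyc} and Lemmas~\ref{lem:descent} and \ref{lem:anomalous}, applied over $\Q$, give $p\nmid\#\Et(\F_p)$. Since $\#\Et(\F_{p^2})=(p+1-a_p)(p+1+a_p)$, we get $p\nmid\#\Et(\kappa_v)$ for each prime $v\mid p$ of $F$. Thus $D_v(\Fin)=0$ by Lemma~\ref{lem:key}(2). The ramification index of $F_v/\Q_p$ is less than $p-1$, so the kernel of reduction in $E(F_v)$ is torsion-free \cite[Theorem~IV.6.1]{Sil09}. Hence $E(F)[p]=0$.

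For $v\nmid p$, the local extension cut out by $\Fin$ is the unramified $\Z_p$-extension. So $D_v(\Fin)$ is the $p$-part of $H^1(F_v^{\mathrm{ur}}/F_v,E(F_v^{\mathrm{ur}}))$, a group of order $c_v(E/F)$ by \cite[Proposition~I.3.8]{Mil06}. Each of (1) and (2) forces $\Sel(F)=0$, and the equivalence follows from Lemma~\ref{lem:descent}.
\end{proof}

\begin{remark}
In \cite[Theorem~8.2]{KLR}, the condition on Tamagawa numbers over $F$ is inferred from the one over $\Q$. We keep it in the statement for the following reason. If $E$ has nonsplit reduction of type $\mathrm{I}_n$ at $\ell$ with $p\mid n$, then $c_\ell(E/\Q)\le2$, whereas $c_v(E/F)=n$ when $\ell$ is inert in $F$.
\end{remark}

\appendix
\section{Counting matrices in $\GL_2(\F_p)$}\label{appendix}

The appendix of \cite{KLR} counts $H_{E,p}$ in the surjective case by running through the types of conjugacy classes. It is quicker to count the complement, one determinant at a time. Let $o(d)$ denote the order of $d\in\F_p^\times$, and let $n$ be the odd part of $p-1$.

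\begin{proposition}\label{prop:count}
If $G_{E,p}=\GL_2(\F_p)$, then
\[
\frac{\#H_{E,p}}{\#G_{E,p}}=1-\frac{1}{2(p-1)^2}\sum_{d\in\F_p^\times}o(d)-\frac{n}{2(p^2-1)}\ \geq\ \frac58-\frac1{4(p+1)}.
\]
\end{proposition}

\begin{proof}
Fix $d\in\F_p^\times$ of order $f$. The $f$-th roots of unity in $\overline{\F}_p$ form the group $\langle d\rangle$. So a matrix of determinant $d$ lies outside $H_{E,p}$ exactly when its eigenvalues are $\alpha$ and $d/\alpha$ for some $\alpha\in\langle d\rangle$. There are $p^2+p$ matrices with two given distinct eigenvalues in $\F_p$, and $p^2$ with a given double eigenvalue. The involution $\alpha\mapsto d/\alpha$ of $\langle d\rangle$ has no fixed point if $f$ is even, and exactly one if $f$ is odd. Hence $d$ contributes $f(p^2+p)/2$ matrices to the complement, and a further $(p^2-p)/2$ if $f$ is odd. Exactly $n$ values of $d$ have odd order. Summing over $d$ and dividing by $\#\GL_2(\F_p)=(p^2+p)(p-1)^2$ gives the formula.

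Half of the elements $d$ are squares, and these have order at most $(p-1)/2$. Thus $\sum_d o(d)\leq\frac34(p-1)^2$. Together with $n\leq(p-1)/2$, this gives the inequality.
\end{proof}

\begin{remark}
The density equals $9/16$ for $p=3$ and $61/96$ for $p=5$. The lower bound is at least $p^2/(2(p^2-1))$ and tends to $5/8$ as $p\to\infty$. It therefore contains both estimates of \cite[Remark~8.12]{KLR}.
\end{remark}

\end{document}
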